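\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ca}{\operatorname{Ca}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Nonlinear Stability of the Jeong--Moffatt Cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two-dimensional Stokes flow with a capillary free surface, driven by a submerged vortex dipole that draws the surface toward it. In 1992 Jeong and Moffatt found an explicit steady state whose tip curvature grows exponentially with the capillary number. For every capillary number, we prove that it is the only smooth asymptotically flat steady state, and that it is nonlinearly asymptotically stable. The perturbations lie in a scaling critical Besov space and need no symmetry. The proof writes the dynamics as a transport equation in the complex plane and reduces the linearized problem to two Volterra equations, whose symbols have real part at least $1/8$ for all values of the parameters.
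\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

When a viscous liquid is poured into a bath, or stirred by two submerged counter-rotating rollers, its surface is pulled into a groove that looks like a cusp. The standard model of this phenomenon is due to Jeong and Moffatt \cite{JM}. It neglects inertia, gravity and the surrounding air, and it replaces the rollers by a vortex dipole at a fixed point.

We identify the plane with $\mathbb C$. As there is no gravity, we may place the liquid region $\Omega(t)$ above the free surface $\Gamma(t)$, which approaches the real axis at infinity. The dipole is at $z_0=id$, with $d>0$. The velocity $U$ and the pressure $p$ satisfy
\begin{equation}\label{stokes}
\begin{aligned}
\mu\Delta U=\nabla p,\qquad \operatorname{div}U&=0&&\text{in }\Omega(t)\setminus\{z_0\},\\
\big(\mu(\nabla U+\nabla U^{T})-pI\big)\nu&=\sigma\,\partial_s\tau&&\text{on }\Gamma(t).
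\end{aligned}
\end{equation}
Here $\mu>0$ is the viscosity, $\sigma>0$ is the surface tension, $s$ is arclength, $\tau$ is the unit tangent and $\nu=-i\tau$ is the outer normal. The dipole field $U_d$ is given by $\overline{U_d}=i\alpha(z-z_0)^{-2}$. We require $U-U_d$ and $p$ to be smooth on $\overline{\Omega(t)}$, and
\begin{equation}\label{far}
U-U_d\to0\quad\text{as }|z|\to\infty,\qquad \nabla(U-U_d),\ p\in L^2(\Omega(t)).
\end{equation}
The surface moves with the liquid:
\begin{equation}\label{kin}
\text{the normal velocity of }\Gamma(t)\text{ equals }U\cdot\nu .
\end{equation}
Throughout, $\alpha>0$. This is the orientation that pulls the surface toward the dipole and produces the cusp. The only dimensionless parameter is the capillary number $\Ca=\mu\alpha/(\sigma d^2)$.

\subsection{State of the art}

Cusps generated by rollers were studied by Joseph, Nelson, Renardy and Renardy \cite{JNRR}. Jeong and Moffatt \cite{JM} then found an explicit steady solution of \eqref{stokes}--\eqref{kin} for every $\Ca$. It is analytic, but for large $\Ca$ the radius of curvature at its tip is asymptotic to $\frac{256}{3}\,d\,e^{-32\pi\Ca}$. It has become a basic example of a near singularity in fluid mechanics \cite{Mof}. The same local shape occurs for bubbles in a four-roller mill \cite{Ant}, and it has been recovered by local analysis \cite{Egg23,BEF}.

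These steady states are expected to be stable however sharp the tip is. In particular, Eggers \cite{Egg01} attributes the breakdown of cusps seen in experiments to the viscosity of the air, which the model omits. Time-dependent computations for related forced flows were carried out by Pozrikidis \cite{Poz}. We are not aware of a proof of linear or nonlinear stability of the Jeong--Moffatt solution, or of its uniqueness.

The rigorous theory closest to our problem concerns unforced flow. Circular drops are asymptotically stable \cite{GP,FR}. Stability for the periodic two-phase problem is studied in \cite{BM}. For a liquid of infinite depth, Matioc and Prokert \cite{MP} proved local well-posedness in $H^s(\R)$ for $3/2<s<2$, the exponent $3/2$ being critical.

There is also a large theory of exact unsteady solutions, going back to Hopper \cite{Hop} and Richardson \cite{Ric}; see also \cite{HR,CT,CS}. Our evolution equation \eqref{contour} is a half-plane form of theirs. Its triangular structure is known in the form of equations for moments \cite{CHK,CT}. In the exact theory, this structure reduces the motion to finitely many ordinary differential equations. Here the transport field does not vanish at the dipole. A disturbance therefore leaves a continuous trail of singularities of the conformal map, and the linearized problem has infinite memory.

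For Muskat bubbles, a triangular coupling of frequencies was used in \cite{GGPS,GGHPS} to allow gravity of any size. In \cite{GGHPS}, a derivative in front of the nonlinear terms is also used to reach critical regularity. Both devices appear below, in the setting of Toeplitz operators. The main new step is the computation of the memory kernels and the proof that their symbols stay in a fixed right half-plane (Lemma \ref{lem:response} and Proposition \ref{prop:positive}).

\subsection{Outline of the paper}

The rest of this section sets up the conformal formulation and states the results. Section \ref{sec:half} treats Toeplitz operators, justifies the formulation and collects some elliptic integrals. We linearize in Section \ref{sec:lin} and bound the symbols in Section \ref{sec:spec}. Sections \ref{sec:semi} and \ref{sec:nonlin} contain the linear and nonlinear estimates. The theorems are proved in Section \ref{sec:proof}.

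\subsection{The contour equation}

We choose units in which $\mu=1$ and $\sigma=2$, so that $\Ca=\alpha/(2d^2)$. The problem is still invariant under $(z,t,d,\alpha)\mapsto(Lz,Lt,Ld,L^2\alpha)$ for $L>0$.

Let $\HH$ be the upper half-plane, with variable $\zeta$ and boundary variable $\xi$. Let $\Pi_\pm$ be the projections onto positive and negative frequencies. A subscript $\pm$ on a function space denotes the range of $\Pi_\pm$. We identify its elements with their holomorphic extensions to $\pm\HH$. We write $w^*(\zeta)=\overline{w(\bar\zeta)}$ and $\partial w=w'=\partial_\zeta w$, and we set
\[
A=B^{1/2}_{2,1}(\R)=(L^2,H^1)_{\frac12,1},\qquad B=B^{3/2}_{2,1}(\R)=(H^{1/2},H^{5/2})_{\frac12,1}.
\]
The space $A$ is a Banach algebra of continuous functions vanishing at infinity, and $\|w\|_B\approx\|w\|_{L^2}+\|w'\|_A$. For $w$ bounded and holomorphic in $\HH$, the Toeplitz operator $T_w$ on $L^2_-$ is $T_wn=\Pi_-(wn)$.

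A map $f(\zeta)=\zeta+g(\zeta)$ with $g\in B_+$ is \emph{admissible} if it is injective on $\overline\HH$, its derivative does not vanish there, and $z_0\in f(\HH)$. A \emph{solution} on $[0,t_1)$ is a family of admissible maps with
\[
g\in C([0,t_1);B_+)\cap C^1((0,t_1);H^j_+)\quad\text{for all }j,
\]
such that $\Omega(t)=f(\HH,t)$ satisfies \eqref{stokes}--\eqref{kin} for $t>0$. To an admissible map we associate
\begin{equation}\label{defs}
m=T_{f'}g^*,\qquad V=i+2i\,\Pi_+\Big(\frac1{|f'|}-1\Big),\qquad \zeta_0=f^{-1}(z_0).
\end{equation}
Thus $V$ is bounded and holomorphic in $\HH$, with $\Im V=1/|f'|$ on $\R$. Proposition \ref{prop:reduction} shows that \eqref{stokes}--\eqref{kin} is equivalent to
\begin{equation}\label{contour}
\partial_tm+\partial\,T_Vm=\frac{2i\alpha}{f'(\zeta_0)(\zeta-\zeta_0)^2}.
\end{equation}

\subsubsection{The steady states}
Up to scaling, the Jeong--Moffatt solutions are
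\begin{equation}\label{JM}
f_\beta(\zeta)=\zeta-\frac{b}{\zeta+i},\qquad b=\beta^2,\quad 0<\beta<1,\qquad d=1+\frac b2 .
\end{equation}
For these maps $\zeta_0=i$, and the capillary number is
\begin{equation}\label{Ca}
\Ca(\beta)=\frac{b(4-b)^2}{8\pi(2+b)^2}\,\mathbf K,\qquad \mathbf K=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-b\sin^2\theta}}.
\end{equation}
We check this in Section \ref{sec:elliptic}. The radius of curvature at the tip is $(1-b)^2/(2b)$, so the cusp appears as $\beta\to1$.

\subsubsection{Main theorems}

\begin{thm}\label{thm:main}
Let $\beta_0\in(0,1)$. There are $\varepsilon,C>0$ such that the following holds for all $\beta\in(0,\beta_0]$, with $d$ and $\Ca$ given by \eqref{JM} and \eqref{Ca}. If $h_0\in B_+$ and $\|h_0\|_B\le\varepsilon$, then there is a unique solution $f$ on $[0,\infty)$ with $f(0)=f_\beta+h_0$. The free surface is real analytic for $t>0$, and
\[
\|f(t)-f_\beta\|_B+(1+t)^{1/2}\|f(t)-f_\beta\|_{W^{1,\infty}}\le C\|h_0\|_B,\qquad \lim_{t\to\infty}\|f(t)-f_\beta\|_B=0 .
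\]
\end{thm}

\begin{thm}\label{thm:unique}
The function $\beta\mapsto\Ca(\beta)$ is an increasing bijection from $(0,1)$ to $(0,\infty)$. For all $\alpha,d>0$, the corresponding rescaled map \eqref{JM} is the only time-independent solution.
\end{thm}

Theorem \ref{thm:main} therefore covers every capillary number. It also follows that each steady state can be reached from rest.

\begin{cor}\label{cor:rest}
Let $\alpha,d>0$. There are strengths $0<\alpha_1<\dots<\alpha_l=\alpha$ and times $0=t_1<\dots<t_l<t_{l+1}=\infty$ with the following property. The initially flat surface, driven with strength $\alpha_j$ on $[t_j,t_{j+1})$, exists for all time and converges in $B$ to the Jeong--Moffatt solution of strength $\alpha$.
\end{cor}

\begin{remark}
The homogeneous part of the norm of $B$ is invariant under the scaling of the problem, and $H^s\subset B$ for every $s>3/2$. No symmetry and no condition on the displaced area are imposed. The rate $t^{-1/2}$ is that of the linear flow near a flat surface, from $L^2$ to $L^\infty$.
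\end{remark}

\begin{remark}
The lower bound for the symbols is uniform as $\beta\to1$, but our $\varepsilon$ is not. We do not treat $\alpha<0$, nor the start from a flat surface with a strong dipole switched on at once.
\end{remark}

Implicit constants below depend only on $\beta_0$ and on Sobolev indices. Linear maps are real-linear unless they are evidently complex-linear.

\section{Analysis on the half-plane}\label{sec:half}

\subsection{Toeplitz operators}

Let $\Lambda=|\partial|$. On $L^2_-$ we have $\partial=-i\Lambda$ and $e^{-\delta\Lambda}n=n(\cdot-i\delta)$ for $\delta>0$. If $w,\tilde w$ are bounded and holomorphic in $\HH$ and $z\in\HH$, then
\begin{equation}\label{toep}
T_wT_{\tilde w}=T_{w\tilde w},\qquad T_w\frac1{\zeta-z}=\frac{w(z)}{\zeta-z},\qquad T_w\frac1{(\zeta-z)^2}=\frac{w(z)}{(\zeta-z)^2}+\frac{w'(z)}{\zeta-z}.
\end{equation}
The functions $(\zeta-z)^{-1}$ span a dense subspace of $L^2_-$, so we also have
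\begin{equation}\label{shift}
T_we^{-\delta\Lambda}=e^{-\delta\Lambda}T_{w(\cdot+i\delta)}.
\end{equation}
The operator $T_w$ is triangular: it moves frequencies only toward zero. For this reason its bounds involve no derivatives of $w$.

\begin{lemma}\label{lem:toep}
For integers $j\ge0$ we have $\|\partial^jT_wn\|_{L^2}\le\|w\|_{L^\infty}\|\partial^jn\|_{L^2}$. If $w\in A_+$ and $j\ge1$, then
\begin{equation}\label{toepbound}
\begin{aligned}
\|T_wn\|_{H^j}&\lesssim\|w\|_A\big(\|n\|_{L^\infty}+\|n'\|_{H^{j-1}}\big),\\
\|T_wn\|_B&\lesssim\|w\|_A\big(\|n\|_{L^\infty}+\|n'\|_A\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The case $j=0$ is clear. For $j\ge1$ and $G\in L^2_+$, Plancherel's theorem gives
\[
\|G\|_{\dot H^{-j}}^2=c_j\iint_\HH|G|^2(\Im\zeta)^{2j-1}.
\]
Hence $\|wG\|_{\dot H^{-j}}\le\|w\|_{L^\infty}\|G\|_{\dot H^{-j}}$. Since $\int_\R(T_wn)G=\int_\R n\,wG$, the first claim follows by duality. By interpolation, $n'\mapsto(T_wn)'$ is also bounded on $A_-$, with norm $\lesssim\|w\|_{L^\infty}$. Adding the bound $\|T_wn\|_{L^2}\le\|w\|_{L^2}\|n\|_{L^\infty}$ gives \eqref{toepbound}.
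\end{proof}

\begin{lemma}\label{lem:energy}
Let $t_1<\infty$. Let $V$ be bounded and measurable on $\HH\times(0,t_1)$ and holomorphic in $\zeta$, with $\Im V\ge c_0>0$. Let $K:L^2_-\to H^1_-$ be bounded and linear, and let $F\in L^2(0,t_1;L^2_-)$. Then
\[
\partial_tn+\partial T_Vn=\partial(Kn+F),\qquad n(0)=0,
\]
has exactly one solution in $L^2(0,t_1;L^2_-)$. It belongs to $C([0,t_1];\dot H^{-1/2})$. If $K=0$, then $\|n\|_{L^2_tL^2}\le c_0^{-1}\|F\|_{L^2_tL^2}$.
\end{lemma}

\begin{proof}
We use the theorem of Lions \cite[Chapter 3]{LM}. Let $\mathcal V\subset\mathcal H$ be a dense embedding of separable Hilbert spaces. Let $\mathcal A(t):\mathcal V\to\mathcal V'$ be measurable and uniformly bounded, with $\langle\mathcal An,n\rangle\ge c\|n\|^2_{\mathcal V}-C\|n\|_{\mathcal H}^2$. Then $\partial_tn+\mathcal An=G\in L^2_t\mathcal V'$, $n(0)=0$, has a unique solution in $L^2_t\mathcal V$. This solution lies in $C_t\mathcal H$ and satisfies the energy identity.

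Take $\mathcal H=\dot H^{-1/2}_-$ and $\mathcal V=\mathcal H\cap L^2$, as real spaces. Any solution in $L^2_tL^2$ lies in $C_t\dot H^{-1}$ by the equation, and hence in $L^2_t\mathcal V$. Since $\partial=-i\Lambda$, the energy identity is
\[
\frac12\frac d{dt}\|n\|^2_{\dot H^{-1/2}}+\int_\R\Im V\,|n|^2=\Im\int_\R(Kn+F)\,\bar n .
\]
The required coercivity holds because $|\int_\R(Kn)\bar n|\lesssim\|n\|_{L^2}\|n\|_{\dot H^{-1/2}}$. The last claim follows by integrating in time.
\end{proof}

\subsection{Reduction of the Stokes problem}

The computation in the next proof is that of Hopper and Richardson \cite{Hop,Ric}. We include it to account for the dipole and for the conditions at infinity.

\begin{prop}\label{prop:reduction}
If $f=\zeta+g$ is admissible and $g\in H^j$ for all $j$, then \eqref{stokes}--\eqref{far} has a unique solution in $f(\HH)$. A family of such maps, of class $C^1$ in time with values in every $H^j$, satisfies \eqref{kin} if and only if it satisfies \eqref{contour}.
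\end{prop}

\begin{proof}
\textbf{Step 1: uniqueness.} The difference $(U,p)$ of two solutions has zero traction, $U$ is bounded, and $\nabla U,p\in L^2$. Test the equation with $U$ times a cutoff at scale $L$. The error term is at most $C\|U\|_{L^\infty}\||\nabla U|+|p|\|_{L^2(|z|>L)}$, which tends to zero. So $U$ is a rigid motion. By \eqref{far}, $U=0$ and $p=0$.

\textbf{Step 2: existence.} For holomorphic $\varphi,\chi$, the Goursat formulas
\[
U=-\varphi+(z-\bar z)\overline{\varphi'}+\bar\chi,\qquad p=4\Re\varphi'
\]
define a Stokes flow with traction $2i\,\partial_s(U+2\varphi)$. Thus the stress condition holds if
\begin{equation}\label{bc}
U+2\varphi=\nu\quad\text{on }\Gamma,\qquad\text{where }\nu=-if'/|f'|.
\end{equation}
We look for $\varphi\circ f=-\frac i2+\Phi$ and $\chi\circ f=\frac i2+i\alpha(f-z_0)^{-2}+\Psi$, with $\Phi,\Psi\in\bigcap_jH^j_+$.

For any $\Phi$ in this class, the Fourier representation shows that $(1+\Im\zeta)^l\Phi^{(l)}\to0$ at infinity for $l\ge0$, and that $(1+\Im\zeta)^{l-1}\Phi^{(l)}\in L^2(\HH)$ for $l\ge1$. The same holds for $\Psi$ and $g$. Since $|\Im f|\le C(1+\Im\zeta)$, condition \eqref{far} is satisfied.

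Put $M=(f^*-f)f'$ on $\R$. The complex conjugate of \eqref{bc} is
\begin{equation}\label{fred}
\Phi^*+\frac{M}{f'^2}\Phi'-i\Big(\frac{f^{*\prime}}{|f'|}-1\Big)+\frac{i\alpha}{(f-z_0)^2}=-\Psi .
\end{equation}
So we must choose $\Phi$ such that $\Pi_-$ annihilates the left side. The function $M/f'^2$ lies in every $H^j$. Hence $\Phi\mapsto\Pi_-(M\Phi'/f'^2)$ is Hilbert--Schmidt from $L^2_+$ to every $H^j_-$, as one sees from its kernel in Fourier variables. The equation for $\Phi$ is therefore Fredholm of index zero, and its solutions lie in every $H^j$.

A solution of the homogeneous equation gives a flow with zero traction and $U=-2\Phi$ on the boundary. It vanishes by Step 1. So $\Phi$ exists and is unique.

\textbf{Step 3: the kinematic condition.} By \eqref{bc}, condition \eqref{kin} says that $\Im[(\partial_tf+2\Phi-i)/f']=-1/|f'|$ on $\R$. A function in $L^2_+$ with zero imaginary part vanishes. Thus \eqref{kin} is equivalent to $\Phi=\tilde\Phi$, where $\tilde\Phi=-\frac12(\partial_tf+Vf'-i)$.

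Insert $\tilde\Phi$ in the left side of \eqref{fred} and multiply by $2f'$. Using $V-V^*=2i/|f'|$, we obtain
\[
-\partial_tM-\partial(VM)+2f'\tilde\Phi+\frac{2i\alpha f'}{(f-z_0)^2}.
\]
Multiplication by $f'$ is a bijection of $L^2_+$. By the uniqueness in Step 2, $\Phi=\tilde\Phi$ if and only if $\Pi_-$ annihilates this expression. Now $\Pi_-M=m$, $\Pi_-(VM)=T_Vm$ and $\Pi_-(f'\tilde\Phi)=0$. Also $f'(f-z_0)^{-2}=-\partial(f-z_0)^{-1}$, and $\Pi_-(f-z_0)^{-1}=[f'(\zeta_0)(\zeta-\zeta_0)]^{-1}$. This gives \eqref{contour}.
\end{proof}

\subsection{Some elliptic integrals}\label{sec:elliptic}

Fix $\beta\in(0,1)$ and put
\[
a=1-\beta,\quad c=1+\beta,\quad q=b\Big(1-\frac b4\Big),\quad D(x)=(x+a)(x+c)=(x+1)^2-b .
\]
We write $u=f_\beta'$, so that
\[
u=1+\frac b{(\zeta+i)^2}=\frac{(\zeta+ia)(\zeta+ic)}{(\zeta+i)^2},\qquad u(ix)=\frac{D(x)}{(x+1)^2}.
\]
Since $\Re u\ge1-b$ on $\overline\HH$, the map $f_\beta$ is admissible. Let $m_\beta$ and $V_\beta$ be given by \eqref{defs}, and put $\cT=T_{V_\beta}$. By \eqref{toep}, $m_\beta=-q/(\zeta-i)$. The functions $u-1$, $u^{-1}-1$ and $V_\beta-i$ are bounded in each $H^j_+$, uniformly for $\beta\le\beta_0$, and $\Im V_\beta\ge1/2$.

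On $[a,c]$ we define the positive measures
\[
d\rho=\frac2\pi\frac{dx}{\sqrt{(x^2-a^2)(c^2-x^2)}},\qquad d\eta=\frac{d\rho}{D(x)}.
\]
We call a function $G$ on $[1,\infty)$ \emph{completely monotone} if $(-1)^jG^{(j)}\ge0$ for all $j\ge0$. Sums and products of such functions are completely monotone.

\begin{lemma}\label{lem:rho}
\begin{enumerate}
\item[(i)] We have $\int x\,d\rho=1$, and $V_\beta(iy)=iv(y)$ for $y>0$, where
\[
v(y)=1+\int\frac{1-x^2}{x+y}\,d\rho,\quad v_0:=v(1)=\int d\rho=\frac2\pi\mathbf K,\quad v'(1)=\int\frac{x-1}{x+1}\,d\rho .
\]
\item[(ii)] If $w\ge0$ is nonincreasing on $[a,c]$, then $\int(1-x)w\,d\rho\ge0$.
\item[(iii)] The function $v-1$ is completely monotone.
\item[(iv)] We have $\int x^2d\eta=(1-b)\int d\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the variable $x^2$, the measure $x\,d\rho$ is the arcsine probability measure on $[a^2,c^2]$. Its Stieltjes transform is
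\begin{equation}\label{arcsine}
\int\frac{x\,d\rho}{\xi^2+x^2}=\frac1{\sqrt{(\xi^2+a^2)(\xi^2+c^2)}}=\frac1{(\xi^2+1)|u(\xi)|}.
\end{equation}
Hence $|u|^{-1}-1=\int(1-x^2)\,x(\xi^2+x^2)^{-1}d\rho$. This function is even, and its Poisson integral at $iy$ is $v(y)-1$. The formulas for $v$, $v(1)$ and $v'(1)$ follow. Integrating \eqref{arcsine} over $\R$ and using Gauss's formula for the arithmetic-geometric mean gives $v_0=2\mathbf K/\pi\ge1$.

For (ii), note that $(1-x)w(x)\ge(1-x)w(1)$ and $\int(1-x)\,d\rho=v_0-1\ge0$.

For (iii), Cauchy's theorem gives $\int_\R(u^{-1}-1)\,d\xi=0$. Therefore
\[
\pi\int(1-x^2)\,d\rho=\int_\R(|u|^{-1}-1)\,d\xi\ge0.
\]
As in (ii), it follows that $\int(1-x^2)(x+y)^{-j}d\rho\ge0$ for all $j\ge1$.

Finally, $ac=1-b$. The involution $x\mapsto ac/x$ preserves $\rho$ and changes the sign of
\[
\frac{x^2-ac}{D(x)}=\frac{x-ac/x}{x+2+ac/x}.
\]
This proves (iv).
\end{proof}

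By \eqref{toep}, the map $f_\beta$ is a steady solution of \eqref{contour} exactly when
\begin{equation}\label{steady}
2\alpha=q\,u(i)\,v_0=b(1-b/4)^2v_0 .
\end{equation}
Dividing by $4d^2$ gives \eqref{Ca}.

\section{Linearization}\label{sec:lin}

Write $f=f_\beta+h$, $m=m_\beta+n$ and $V=V_\beta+W$. By \eqref{defs} and \eqref{toep},
\begin{equation}\label{chart}
n=Jh+T_{h'}h^*,\qquad Jh=T_uh^*-\frac{b\,h'(i)}{\zeta-i}.
\end{equation}
Equation \eqref{contour} becomes
\begin{equation}\label{neq}
\partial_tn+\partial\cT n=\partial\big(R-T_Wn\big),\qquad R=\frac{qV(i)}{\zeta-i}-\frac{2i\alpha}{f'(\zeta_0)(\zeta-\zeta_0)}.
\end{equation}

\subsubsection*{The change of unknown}
Let $\cY_\pm$ be the completion of $B_\pm$ in the norm $\|w\|_\cY=\|w\|_{L^\infty}+\|w'\|_A$.

\begin{lemma}\label{lem:chart}
The operator $J$ is an isomorphism from $\cY_+$ to $\cY_-$, and from $L^2_+$ to $L^2_-$. For $n$ in a small ball of $\cY_-$, equation \eqref{chart} has a unique small solution $h=h(n)\in\cY_+$. On this ball the maps
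\[
n\mapsto h^*-n\in B_-,\qquad n\mapsto W\in A_+,\qquad n\mapsto R\in H^3_-
\]
are smooth, have bounded first and second derivatives, and vanish at $0$. If also $n\in B_-$, then $f_\beta+h$ is admissible and $\|h\|_B\approx\|n\|_B$.
\end{lemma}

\begin{proof}
Applying $T_{1/u}$, we see that $Jh=n$ is equivalent to
\begin{equation}\label{Jinv}
h^*=T_{1/u}n+\frac{b\,h'(i)}{u(i)(\zeta-i)}.
\end{equation}
Differentiation at $\zeta=-i$ gives $\overline{h'(i)}-\frac b{4-b}h'(i)=(T_{1/u}n)'(-i)$. This determines $h'(i)$, because $b/(4-b)\le1/3$. The first claim now follows from Lemma \ref{lem:toep}.

By \eqref{toepbound}, the term $T_{h'}h^*$ is a bounded quadratic map on $\cY_+$. The inverse function theorem gives $h(n)$. Moreover,
\[
h^*-n=-T_{f'-1}h^*+\frac{b\,h'(i)}{\zeta-i}
\]
is a bounded polynomial map of $h\in\cY_+$ with values in $B_-$. This also gives the equivalence of norms.

The smoothness of $W$ follows by expanding $|1+h'/u|^{-1}$ in the algebra $A$. The point $\zeta_0$ stays near $i$ and depends smoothly on $h$, by the implicit function theorem. Hence $R$ is smooth, and $R(0)=0$ by \eqref{steady}. Finally, $\Re f'>0$ on $\overline\HH$ for small $h$, so $f$ is injective.
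\end{proof}

\subsubsection*{The linearized equation}
For the rest of this section, and in Section \ref{sec:spec}, we set $h=J^{-1}n$ and $k=h/u$. The first variations of $\zeta_0$ and of $\log f'(\zeta_0)$ are $-k(i)$ and $k'(i)$. The first variation of $V(i)$ is
\begin{equation}\label{dV}
\dot V=-\frac1\pi\int_\R\frac{\Re(h'/u)}{|u|\,(\xi-i)}\,d\xi .
\end{equation}
By \eqref{steady}, $2i\alpha/u(i)=qV_\beta(i)$. The derivative of $R$ at $0$ is therefore
\begin{equation}\label{R1}
R_1n=q\,\frac{\dot V+V_\beta(i)k'(i)}{\zeta-i}+q\,\frac{V_\beta(i)k(i)}{(\zeta-i)^2}.
\end{equation}
From \eqref{Jinv} and Lemma \ref{lem:toep} we obtain, for every $j$,
\begin{equation}\label{R1bound}
\|R_1n\|_{H^j}\lesssim\min\big\{\|n\|_{L^2},\ \|n\|_{L^\infty}+\|n'\|_{L^2}\big\}.
\end{equation}
For the first of these two bounds one integrates by parts in \eqref{dV}. With $Q(n)=R(n)-R_1n$, equation \eqref{neq} reads
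\begin{equation}\label{full}
\partial_tn=\cL n+\partial\big(Q(n)-T_{W(n)}n\big),\qquad \cL=\partial(R_1-\cT).
\end{equation}

\subsubsection*{The normal displacement}
A further linear change of unknown removes the double pole from \eqref{R1}. Put
\begin{equation}\label{Ndef}
N=n-\frac{q\,k(i)}{(\zeta-i)^2}=\Pi_-(uh^*-u^*h)=-2i\,\Pi_-\big(|u|^2\Im k\big).
\end{equation}
The function $|u|\Im k$ is the normal displacement of the surface. The last expression shows that $h\mapsto N$ is an isomorphism from $L^2_+$ to $L^2_-$. We may thus define bounded functionals on $L^2_-$ by
\[
\ell_0(N)=k(i),\qquad \ell_1(N)=\dot V+V_\beta(i)k'(i)-V_\beta'(i)k(i).
\]
Since $|u|^2\Im k=-\Im N$, we have
\[
\ell_0(N)=-\frac1\pi\int_\R\frac{\Im N}{|u|^{2}(\xi-i)}\,d\xi .
\]
Hence $\ell_0\circ\partial$ is also bounded on $L^2_-$.

Now substitute $n=N+q\ell_0(N)(\zeta-i)^{-2}$ and use the last identity in \eqref{toep}. The triple poles cancel, and $\partial_tn=\cL n+\partial F$ becomes
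\begin{equation}\label{Neq}
\partial_tN+\partial\cT N=\partial F-\frac q{(\zeta-i)^2}\Big(\ell_1(N)+\frac d{dt}\ell_0(N)\Big).
\end{equation}

\section{Spectral form of the linearized operator}\label{sec:spec}

The left side of \eqref{Neq} moves poles along the imaginary axis. Indeed, let
\begin{equation}\label{traj}
e_y=\frac1{\zeta-iy},\qquad y'(t)=v(y(t)),\quad y(0)=1 .
\end{equation}
Then $(\partial_t+\partial\cT)e_{y(t)}=0$ by \eqref{toep}, and $y(t)\to\infty$ because $v\ge1$. The right side of \eqref{Neq} creates new poles at $i$. To follow this feedback we evaluate $\ell_0$ and $\ell_1$ on $e_y$ and $ie_y$. These correspond to even and odd displacements of the surface, and we label them by $+$ and $-$.

We abbreviate $X=x+1$ and $Y=y+1$, and we set
\begin{equation}\label{rdef}
r(x,y)=\frac{Y^2}{(x+y)^2}-1=\frac{2(1-x)}{x+y}+\frac{(1-x)^2}{(x+y)^2}.
\end{equation}

\begin{lemma}\label{lem:response}
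For $y\ge1$ and $c_\pm\in\R$,
\[
i\ell_0\big((c_++ic_-)e_y\big)=c_+P_+-ic_-P_-,\qquad i\ell_1\big((c_++ic_-)e_y\big)=c_+E_+-ic_-E_-,
\]
where
\begin{align}
P_+(y)&=\frac{1+a}{4a(y+a)}+\frac{1+c}{4c(y+c)},\qquad P_-(y)=\frac{1+a}{4(y+a)}+\frac{1+c}{4(y+c)},\label{P}\\
E_+(y)&=\frac1{D(y)}\Big[\frac{b\,(y+2)}{2(1-b)}\int\big(b+2(1-x)\big)\,d\eta+\int X^2r\,d\eta\Big],\label{Eplus}\\
E_-(y)&=\frac1{D(y)}\Big[1-v_0+\int xX^2r\,d\eta\Big].\label{Eminus}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: the perturbed map.} Applying $T_{1/u}$ to \eqref{Ndef} and using \eqref{toep}, we find that \eqref{Ndef} is equivalent to
\begin{equation}\label{hN}
h=(T_{1/u}N)^*+\frac{b\,\overline{k'(i)}}{\zeta+i}+\frac{b\,\overline{k(i)}}{(\zeta+i)^2}.
\end{equation}
In case $+$ we take $N=-e_y$ and look for $h(ix)=i\,\mathsf h(x)$. In case $-$ we take $N=-ie_y$ and look for $h(ix)=\mathsf h(x)$. In both cases $\mathsf h$ is real. Put
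\[
\mathsf k(x)=\mathsf h(x)/u(ix),\qquad \kappa_0=D(y)\,\mathsf k(1),\qquad \kappa_1=-D(y)\,\mathsf k'(1).
\]
Then \eqref{hN} becomes
\begin{equation}\label{hx}
D(y)\,\mathsf h(x)=\frac{Y^2}{x+y}\pm b\Big(\frac{\kappa_0}{X^2}+\frac{\kappa_1}X\Big).
\end{equation}
Comparing the value and the derivative at $x=1$ with those of $\mathsf h=(1-b/X^2)\mathsf k$ gives
\[
\Big(1-\frac b4\Big)\kappa_0=Y\pm\frac b4(\kappa_0+2\kappa_1),\qquad
\frac b4\kappa_0-\Big(1-\frac b4\Big)\kappa_1=-1\mp\frac b4(\kappa_0+\kappa_1).
\]
The solutions are
\begin{equation}\label{kappa}
\begin{aligned}
\text{case }+:&\quad \kappa_0=\kappa+\frac y2,\quad \kappa_1=\kappa-\frac y2,\quad\text{where }\kappa=\frac{y+2}{2(1-b)};\\
\text{case }-:&\quad \kappa_0=Y-\frac b2,\quad \kappa_1=1 .
\end{aligned}
\end{equation}
Since $h\mapsto N$ is injective, we have found $h$. In both cases $P_\pm=\mathsf k(1)=\kappa_0/D(y)$, and partial fractions give \eqref{P}.

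\textbf{Step 2: the functional $\ell_1$.} For $G\in L^2_+$ and $x>0$,
\[
\frac1\pi\int_\R\frac{x\Re G}{\xi^2+x^2}\,d\xi=\Re G(ix),\qquad \frac1\pi\int_\R\frac{\xi\Re G}{\xi^2+x^2}\,d\xi=-\Im G(ix).
\]
Take $G=h'/u$ and insert \eqref{arcsine} in \eqref{dV}. We get
\[
\dot V=-\int\big(i\Re G(ix)-x\Im G(ix)\big)\,d\rho .
\]
Here $G(ix)=\mathsf h'(x)/u(ix)$ in case $+$, and $G(ix)=-i\,\mathsf h'(x)/u(ix)$ in case $-$. Therefore $\ell_1(-e_y)=iE_+$ and $\ell_1(-ie_y)=E_-$, where
\[
E_+=-\int\frac{\mathsf h'(x)}{u(ix)}\,d\rho+v_0\mathsf k'(1)-v'(1)\mathsf k(1),\qquad
E_-=-\int\frac{x\,\mathsf h'(x)}{u(ix)}\,d\rho+v_0\mathsf k'(1)-v'(1)\mathsf k(1).
\]
We insert \eqref{hx}, the integral formulas for $v_0$ and $v'(1)$, and $d\rho=(X^2-b)\,d\eta$. This gives
\begin{align*}
D(y)E_+&=\int\Big[X^2(1+r)+\kappa_1(2b-X^2)+\kappa_0(1+b-x^2)\Big]d\eta,\\
D(y)E_-&=\int\Big[xX^2(1+r)-\kappa_1(bx+X^2-b)-\kappa_0(x^2-1+b)\Big]d\eta .
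\end{align*}

\textbf{Step 3: cancellations.} In $E_-$, the term with $\kappa_0$ vanishes by Lemma \ref{lem:rho}(iv). Since $\kappa_1=1$, the other terms without $r$ add up to $\int(x-1)(X^2-b)\,d\eta=1-v_0$. This proves \eqref{Eminus}.

For $E_+$, let $I_0=\int d\eta$ and $I_1=\int x\,d\eta$. Lemma \ref{lem:rho}(iv) gives
\[
I:=\int X^2d\eta=(2-b)I_0+2I_1,\qquad \int(1+b-x^2)\,d\eta=2bI_0 .
\]
By \eqref{kappa}, the terms without $r$ add up to
\begin{align*}
I+\kappa_1(2bI_0-I)+2b\kappa_0I_0&=\kappa(4bI_0-I)+\tfrac{y+2}2\,I\\
&=b\kappa\,(4I_0-I)=b\kappa\big((2+b)I_0-2I_1\big).
\end{align*}
This proves \eqref{Eplus}.
\end{proof}

For a function $G$ on $[1,\infty)$, we define a kernel and its Laplace transform by
\[
G^\sharp(t)=-\frac1{v_0}\frac d{dt}G(y(t)),\qquad \widehat G(\lambda)=\int_0^\infty e^{-\lambda t}G^\sharp(t)\,dt,\qquad\Re\lambda\ge0 .
\]
Clearly $|\widehat G|\le v_0^{-1}\int_1^\infty|G'|\,dy$.

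\begin{lemma}\label{lem:cm}
Let $G$ be completely monotone and $\Re\lambda\ge0$. Then
\[
\Re\widehat G\ge0,\qquad \Re(\lambda\widehat G)\ge0,\qquad |\lambda\widehat G|\le2|G'(1)|.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rho}(iii), the function $-G'v$ is nonnegative, nonincreasing and convex, and $y(t)$ is increasing and concave. So $G^\sharp$ is nonnegative, nonincreasing, convex and integrable. The same is true of $e^{-t\Re\lambda}G^\sharp$. By P\'olya's criterion, the cosine transform of such a function is nonnegative. This is the first claim.

For the other two, write $\lambda\widehat G=G^\sharp(0)+\int_0^\infty e^{-\lambda t}(G^\sharp)'\,dt$, and note that $\int_0^\infty|(G^\sharp)'|\,dt=G^\sharp(0)=|G'(1)|$.
\end{proof}

The symbols of the linearized problem are
\begin{equation}\label{Z}
Z_\pm(\lambda)=1\pm q\big(\widehat{E_\pm}(\lambda)+\lambda\widehat{P_\pm}(\lambda)\big).
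\end{equation}

\begin{prop}\label{prop:positive}
For all $\beta\in(0,1)$ and $\Re\lambda\ge0$,
\[
\Re Z_+(\lambda)\ge1,\qquad \Re Z_-(\lambda)\ge\frac18 .
\]
\end{prop}

\begin{proof}
The functions $P_\pm$, $1/D(y)$ and $(y+2)/D(y)=1/(y+a)+a/D(y)$ are completely monotone.

We claim that $E_+$ is completely monotone as well. The first integral in \eqref{Eplus} is nonnegative, by Lemma \ref{lem:rho}(ii) with $w=1/D(x)$. In the second integral we split $r$ as in \eqref{rdef}. The part containing $(1-x)^2$ is clearly completely monotone. For the other part, the weight $X^2D(x)^{-1}(x+y)^{-j}$ decreases in $x$. So $\int(1-x)X^2(x+y)^{-j}d\eta\ge0$ for all $j\ge1$, again by Lemma \ref{lem:rho}(ii). This proves the claim, and Lemma \ref{lem:cm} gives $\Re Z_+\ge1$.

We turn to $Z_-$. Since $|P_-'(1)|=1/(4-b)$ and $q/(4-b)=b/4$, Lemma \ref{lem:cm} gives $q|\lambda\widehat{P_-}|\le b/2$. Next we write
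\[
E_-=-\frac{v_0-1}{D(y)}+G,\qquad G(y)=\int xX^2\,\frac{r(x,y)}{D(y)}\,d\eta .
\]
As $v_0\ge1$, the first term makes a nonnegative contribution to $\Re Z_-$. For the second term, observe that
\[
\frac{r(x,y)}{D(y)}=(1-x)\,\frac{2y+1+x}{(x+y)^2D(y)} .
\]
The last fraction decreases to zero in $y$, from the value $(x+3)/(X^2(4-b))$ at $y=1$. Using $D(x)\ge x(x+2)$ and $|1-x|\le1$, we obtain
\[
q|\widehat G|\le\frac b{4v_0}\int\frac{x(x+3)|1-x|}{D(x)}\,d\rho\le\frac1{4v_0}\int\frac{x+3}{x+2}\,d\rho\le\frac38 .
\]
Hence $\Re Z_-\ge1-\frac12-\frac38=\frac18$.
\end{proof}

\section{Semigroup estimates}\label{sec:semi}

Let $\cF^j=L^2(0,\infty;H^j_-)$. For $F\in\cF^0$, let $\cS F$ be the solution of
\[
\partial_tn=\cL n+\partial F,\qquad n(0)=0 .
\]
By Lemma \ref{lem:energy} and \eqref{R1bound}, it exists and is unique on every bounded interval. Its values up to time $t_1$ depend only on the values of $F$ up to time $t_1$.

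\begin{prop}\label{prop:linear}
For each integer $j\ge0$ we have $\|\cS F\|_{\cF^j}\lesssim\|F\|_{\cF^j}$.
\end{prop}

\begin{proof}
\textbf{Step 1: transport.} Let $\cG F$ solve $\partial_tN+\partial\cT N=\partial F$ with $N(0)=0$. By Lemma \ref{lem:energy}, $\cG$ is bounded on $\cF^0$. Taking difference quotients in $\xi$ gives $\partial\cG F=\cG(F'-T_{V_\beta'}\cG F)$. By induction and Lemma \ref{lem:toep}, $\cG$ is bounded on every $\cF^j$.

\textbf{Step 2: feedback.} We seek a solution of \eqref{Neq} of the form
\[
N=\cG F+N^s,\qquad N^s=\cG\Big(\frac{-is(t)}{\zeta-i}\Big),
\]
where $s=s_++is_-$ and $s_\pm\in L^2(0,\infty)$ are real. Equation \eqref{Neq} holds if
\begin{equation}\label{feedback}
s=iq\Big(\ell_1(N)+\frac d{dt}\ell_0(N)\Big).
\end{equation}
The function $\vartheta(t)=v_0^{-1}\frac d{dt}e_{y(t)}$ solves the homogeneous transport equation, and $\vartheta(0)=i(\zeta-i)^{-2}$. By Duhamel's formula, $N^s=s*\vartheta$, where $*$ is convolution on $(0,t)$. Lemma \ref{lem:response} now gives
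\[
i\ell_0(N^s)=-P_+^\sharp*s_++iP_-^\sharp*s_-,\qquad i\ell_1(N^s)=-E_+^\sharp*s_++iE_-^\sharp*s_- .
\]
Thus \eqref{feedback} splits into the two Volterra equations
\begin{equation}\label{volterra}
s_\pm\pm q\Big(E_\pm^\sharp*s_\pm+\frac d{dt}(P_\pm^\sharp*s_\pm)\Big)=\gamma_\pm ,
\end{equation}
where the real functions $\gamma_\pm$ are defined by
\[
\gamma_++i\gamma_-=iq\Big(\ell_1(\cG F)+\ell_0\big(\partial(F-\cT\cG F)\big)\Big).
\]
Since $\ell_1$ and $\ell_0\circ\partial$ are bounded on $L^2_-$, we have $\|\gamma_\pm\|_{L^2}\lesssim\|F\|_{\cF^0}$.

Under the Laplace transform, the left side of \eqref{volterra} is multiplication by $Z_\pm$. By Proposition \ref{prop:positive}, $1/Z_\pm$ is holomorphic and bounded by $8$ in the right half-plane. The Paley--Wiener theorem gives solutions of \eqref{volterra} with $\|s_\pm\|_{L^2}\le8\|\gamma_\pm\|_{L^2}$. They are real because the kernels are real.

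By Step 1, $\|N\|_{\cF^j}\lesssim\|F\|_{\cF^j}$. The same bound holds for $n=N+q\ell_0(N)(\zeta-i)^{-2}$, and $n=\cS F$ by uniqueness.
\end{proof}

The $L^2$ norm of a solution with nonzero initial data need not be square integrable in time, so we use larger spaces. For $j\ge1$, let $\cX^j$ consist of the continuous maps $n:[0,\infty)\to H^{j-1/2}_-$ that tend to zero at infinity and have finite norm
\[
\|n\|_{\cX^j}=\|n\|_{L^\infty_tH^{j-1/2}}+\|n\|_{L^2_tL^\infty}+\|n'\|_{L^2_tH^{j-1}} .
\]
We define the critical spaces by real interpolation \cite{BL}:
\[
\cX=(\cX^1,\cX^3)_{\frac12,1},\qquad \cF=(\cF^1,\cF^3)_{\frac12,1}\supset\cF^3 .
\]
Interpolating the maps $n\mapsto n(t)$ and $n\mapsto n'$, and using $H^1\subset A$, we get
\begin{equation}\label{embed}
\|n\|_{L^\infty_tB}+\|n\|_{L^2_t\cY}\lesssim\|n\|_\cX .
\end{equation}
As $\cX^3$ is dense in $\cX$, every $n\in\cX$ is continuous in $B$ and tends to zero in $B$.

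\begin{lemma}\label{lem:semi}
Let $n_0\in B_-$, $\omega(t)=e^{-t\Lambda}n_0$ and $1\le\theta\le2$. Then
\[
\|\cS F\|_\cX+\|\cS F\|_\cF\lesssim\|F\|_\cF,\qquad \|\omega\|_\cX\lesssim\|n_0\|_B,\qquad \|\omega(\theta\,\cdot)-\omega\|_\cX\lesssim(\theta-1)\|n_0\|_B .
\]
\end{lemma}

\begin{proof}
By interpolation, it suffices to prove the bounds in $\cX^j$, $\cF^j$ and $H^{j-1/2}$, for $j=1,3$. Proposition \ref{prop:linear} and the equation bound $\cS F$ in $L^2_tH^j\cap H^1_tH^{j-1}$. This space embeds in $\cX^j$, by the trace theorem and the embedding $H^1\subset L^\infty$.

For $\omega$, the first and third parts of the norm are bounded by Plancherel's theorem. For the second, let $\tilde n_0$ be the Fourier transform of $n_0$. Then $\|\omega(t)\|_{L^\infty}\lesssim\int_0^\infty e^{-tk}|\tilde n_0(-k)|\,dk$, and the Laplace transform is bounded on $L^2(0,\infty)$.

These estimates use only the modulus of the Fourier transform of $\omega(t)$. So the last claim follows from $|e^{-\theta tk}-e^{-tk}|\lesssim(\theta-1)e^{-tk/2}$ for $k>0$.
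\end{proof}

\section{Nonlinear estimates}\label{sec:nonlin}

The nonlinearity in \eqref{full} is the derivative of
\[
\mathcal N(n)=Q(n)-T_{W(n)}n .
\]
The outer derivative lets us apply Proposition \ref{prop:linear} on an infinite time interval. The coefficient $W$ has one derivative fewer than $n$, but by Lemma \ref{lem:toep} it is never differentiated.

\begin{prop}\label{prop:nonlinear}
For $w\in L^\infty_tA_+$ and $n\in\cX$,
\begin{equation}\label{bilinear}
\|T_wn\|_\cF\lesssim\|w\|_{L^\infty_tA}\|n\|_\cX,\qquad \|R_1n\|_\cF\lesssim\|n\|_\cX .
\end{equation}
For $n_1,n_2$ in a small ball of $\cX$,
\begin{equation}\label{diff}
\|\mathcal N(n_1)-\mathcal N(n_2)\|_\cF\lesssim\big(\|n_1\|_\cX+\|n_2\|_\cX\big)\|n_1-n_2\|_\cX .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{toepbound} and \eqref{R1bound}, the linear maps in \eqref{bilinear} are bounded from $\cX^j$ to $\cF^j$ for $j=1,3$, with the stated norms. Interpolation gives \eqref{bilinear}. Lemma \ref{lem:chart} gives, at each time,
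\begin{equation}\label{WQ}
\begin{aligned}
\|W(n_1)-W(n_2)\|_A&\lesssim\|n_1-n_2\|_\cY,\\
\|Q(n_1)-Q(n_2)\|_{H^3}&\lesssim\big(\|n_1\|_\cY+\|n_2\|_\cY\big)\|n_1-n_2\|_\cY .
\end{aligned}
\end{equation}
By \eqref{embed}, the second line bounds $Q(n_1)-Q(n_2)$ in $\cF^3$ as required. For the other term, write
\[
T_{W(n_1)}n_1-T_{W(n_2)}n_2=T_{W(n_1)}(n_1-n_2)+T_{W(n_1)-W(n_2)}n_2,
\]
and use \eqref{bilinear} with the first line of \eqref{WQ}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Stability}

Let $n_0$ correspond to $h_0$ under \eqref{chart}, and put $\omega=e^{-t\Lambda}n_0$. Since $\partial_t\omega=-\partial(i\omega)$, equation \eqref{full} with datum $n_0$ takes the form
\begin{equation}\label{fixed}
n=\omega+\cS\big(F_0(\omega)+\mathcal N(n)\big),\qquad F_0(\omega)=R_1\omega-T_{V_\beta-i}\,\omega .
\end{equation}

\begin{prop}\label{prop:fixed}
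There are $\delta_1,\varepsilon_1>0$ such that, if $\|n_0\|_B\le\varepsilon_1$, then \eqref{fixed} has a unique solution with $\|n\|_\cX\le\delta_1$. It satisfies $\|n\|_\cX\lesssim\|n_0\|_B$. The same holds if $\mathcal N$ is multiplied by $\mathbf 1_{[0,t_1]}$, and the two solutions agree on $[0,t_1]$.
\end{prop}

\begin{proof}
We use Lemma \ref{lem:semi} and Proposition \ref{prop:nonlinear}. On the ball of radius $\delta_1$, the right side of \eqref{fixed} has norm at most $C\|n_0\|_B+C\|n\|_\cX^2$ and Lipschitz constant at most $C\delta_1$. It is a contraction of the ball if $\delta_1$, and then $\varepsilon_1$, are small. The cutoff does not increase norms in $\cF$. The Picard iterates of the two problems agree on $[0,t_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be given by Proposition \ref{prop:fixed}, and put $f=f_\beta+h(n)$. By Lemma \ref{lem:chart} and \eqref{embed}, the maps $f(t)$ are admissible. The difference $f-f_\beta$ is continuous in $B$, is bounded there by $C\|h_0\|_B$, and tends to zero. Equation \eqref{contour} holds in the sense of distributions. For small $\varepsilon$ we have $\Im V\ge1/3$ and $\Im\zeta_0\ge1/2$.

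\textbf{Step 1: regularity.} Fix $t_1\ge1$ and put $\delta=1/(6t_1)$. Write the right side of \eqref{contour} as $\partial F$, with $F=-2i\alpha[f'(\zeta_0)(\zeta-\zeta_0)]^{-1}$. For $t\le t_1$ set
\[
\tilde V(\zeta,t)=V(\zeta+i\delta t,t)-i\delta,\qquad \tilde F(\zeta,t)=F(\zeta+i\delta t,t).
\]
Then $\Im\tilde V\ge1/6$, and $\tilde F$ is bounded in $L^2_-$. Lemma \ref{lem:energy}, applied to $\tilde m-m(0)$, gives a solution of $\partial_t\tilde m+\partial T_{\tilde V}\tilde m=\partial\tilde F$ with $\tilde m(0)=m(0)$. It belongs to $L^2_tL^2\cap C_tH^{-1/2}$.

By \eqref{shift}, the function $e^{-\delta t\Lambda}\tilde m$ solves the same linear equation as $m$. So $m=e^{-\delta t\Lambda}\tilde m$, by the uniqueness in Lemma \ref{lem:energy}. Thus $m$ is continuous in every $H^j$ for $t>0$, and then $C^1$ by \eqref{contour}.

By Lemma \ref{lem:chart}, $1/f'$ is $C^1$ in time with values in $L^\infty$. Lemma \ref{lem:toep} shows that $g^*=T_{1/f'}m$ is $C^1$ in every $H^j$. By \eqref{shift}, $g^*$ extends holomorphically to $\Im\zeta<\delta t/2$, so the surface is analytic. Proposition \ref{prop:reduction} now shows that $f$ is a solution.

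\textbf{Step 2: uniqueness.} Let $\tilde f$ be another solution with the same datum, and let $\tilde n$ correspond to it. Suppose first that $\|\tilde f-f_\beta\|_B\le\delta_2$ on $[0,t_1]$, where $\delta_2$ is small and independent of $\varepsilon$. By \eqref{bilinear}, a Neumann series solves the linear equation
\[
\hat n=\omega+\cS\Big(F_0(\omega)+\mathbf 1_{[0,t_1]}\big(Q(\tilde n)-T_{W(\tilde n)}\hat n\big)\Big)
\]
in $\cX$. By Proposition \ref{prop:reduction}, $\tilde n$ solves \eqref{full}. Lemma \ref{lem:energy}, with $K=R_1$ and $V=V_\beta+W(\tilde n)$, gives $\hat n=\tilde n$ on $[0,t_1]$. So $\hat n$ solves the truncated form of \eqref{fixed}.

Moreover, $\|\hat n\|_\cX\lesssim\|n_0\|_B+\delta_2\|\hat n\|_\cX$ by \eqref{bilinear} and \eqref{WQ}. Hence $\|\hat n\|_\cX\le\delta_1$, and Proposition \ref{prop:fixed} yields $\tilde f=f$ on $[0,t_1]$. Finally, $\|f-f_\beta\|_B\le\delta_2/2$ for all time if $\varepsilon$ is small. A continuity argument therefore removes the assumption on $\tilde f$.

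\textbf{Step 3: decay.} We rescale time, as in Angenent's parameter argument \cite{Ang}. For $1<\theta\le2$, a superscript $\theta$ denotes evaluation at time $\theta t$. This operation is uniformly bounded on $\cX$ and $\cF$. We have $\partial_t(n-\omega)=\partial G$, where
\[
G=(R_1-\cT)(n-\omega)+F_0(\omega)+\mathcal N(n),\qquad \|G\|_\cF\lesssim\|n_0\|_B .
\]
Since $\partial_t(n-\omega)^\theta=\theta\,\partial G^\theta$, it follows that
\[
n^\theta=\omega^\theta+\cS\big(F_0(\omega^\theta)+\mathcal N(n^\theta)+(\theta-1)G^\theta\big).
\]
Subtract \eqref{fixed}, and use Lemma \ref{lem:semi} and Proposition \ref{prop:nonlinear}. For small $\varepsilon$ we obtain $\|n^\theta-n\|_\cX\lesssim(\theta-1)\|n_0\|_B$. By \eqref{embed} and Fatou's lemma, $\|t\,\partial_tn\|_{L^2_t\cY}\lesssim\|n_0\|_B$. Consequently,
\[
t\|n(t)\|_\cY^2\le\int_0^t\Big(\|n(s)\|_\cY^2+2\|n(s)\|_\cY\,\|s\,\partial_sn(s)\|_\cY\Big)ds\lesssim\|n_0\|_B^2 .
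\]
As $\|f-f_\beta\|_{W^{1,\infty}}\lesssim\|n\|_\cY$, the proof is complete.
\end{proof}

\subsection{Uniqueness of the steady state}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
\textbf{Step 1: monotonicity.} By \eqref{Ca}, $\Ca(\beta)$ tends to $0$ as $\beta\to0$ and to $\infty$ as $\beta\to1$. Also
\[
b\frac d{db}\log\Ca=\frac{8-10b-b^2}{(4-b)(2+b)}+b\frac d{db}\log\mathbf K .
\]
The first term is positive for $b\le7/10$, and it is always at least $-3/8$. The second term is half the average of $b\sin^2\theta/(1-b\sin^2\theta)$ with the weight $(1-b\sin^2\theta)^{-1/2}$. Both functions increase on $[0,\pi/2]$. By Chebyshev's integral inequality, this term is at least $\frac12\big((1-b)^{-1/2}-1\big)$. The latter is positive, and it exceeds $2/5$ for $b\ge7/10$. So $\Ca$ is strictly increasing.

\textbf{Step 2: steady maps are rational.} Let $f$ be a time-independent solution. By \eqref{contour}, $T_Vm$ is a nonzero multiple of $(\zeta-\zeta_0)^{-1}$. Both $1/V$ and $1/f'$ are bounded and holomorphic in $\HH$. By \eqref{toep}, $g^*=T_{1/f'}T_{1/V}T_Vm$ is also a nonzero multiple of $(\zeta-\zeta_0)^{-1}$.

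We apply the same horizontal translation and dilation to $z$ and $\zeta$, so that $\zeta_0=i$. Then $f=\zeta-b/(\zeta+i)$ with a \emph{complex} number $b\ne0$, and \eqref{contour} becomes
\begin{equation}\label{complexsteady}
2\alpha=\bar b\,\Big(1-\frac b4\Big)^2\big(-iV(i)\big).
\end{equation}

\textbf{Step 3: $b$ lies in $(0,1)$.} Write $b=\beta^2$ with $\beta=\beta_1+i\beta_2$ and $\beta_1\ge0$. Since $f'$ has no zero in $\overline\HH$, we have $\beta_1<1$. Suppose that $\beta_2\ne0$. After a reflection in the imaginary axis, we may assume $\beta_2>0$. Then
\[
0<\arg\beta\le\frac\pi2,\qquad -\frac\pi2<\arg\Big(1-\frac b4\Big)\le0 .
\]
By \eqref{defs}, $-iV(i)=\frac1\pi\,\mathrm{p.v.}\!\int_\R(1-i\xi)\,w(\xi)\,d\xi$, where $w>0$ is given by
\begin{align*}
w(\xi)^{-2}&=(\xi^2-1+\Re b)^2+(2\xi+\Im b)^2\\
&=\big((\xi+\beta_2)^2+(1-\beta_1)^2\big)\big((\xi-\beta_2)^2+(1+\beta_1)^2\big).
\end{align*}
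The principal value is taken at infinity, and it does not depend on the center of the truncation. The first expression shows that $w(-\xi)\ge w(\xi)$ for $\xi>0$. The second shows that $w(-\beta_2+\xi)\ge w(-\beta_2-\xi)$ for $\xi>0$. Hence $0\le-\mathrm{p.v.}\!\int\xi w\le\beta_2\int w$, and so
\[
0\le\arg\big(-iV(i)\big)\le\arctan\beta_2\le\arg\beta .
\]
The arguments of the three factors in \eqref{complexsteady} therefore add up to a number in $(-2\pi,0)$. This contradicts $\alpha>0$.

Thus $b\in(0,1)$. The dipole is at $f(i)=i(1+b/2)$, so the translation in Step 2 was trivial. By \eqref{steady} and Step 1, $\beta$ is determined by $\Ca$. The dilation is then determined by $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rest}]
Choose $\beta_0$ with $\Ca(\beta_0)=\alpha/(2d^2)$. For $\beta\in[0,\beta_0]$ put $f^\beta(\zeta)=Lf_\beta(\zeta/L)$, where $L=d/(1+\beta^2/2)$. This is the steady map at depth $d$ for the strength $2d^2\Ca(\beta)$. The path $\beta\mapsto f^\beta-\zeta$ is continuous in $B_+$ and starts at $0$.

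Since $2d/3\le L\le d$, Theorem \ref{thm:main} gives a single radius $\varepsilon'>0$ of attraction for all $f^\beta$ with $0<\beta\le\beta_0$. Partition $[0,\beta_0]$ so that consecutive maps differ by less than $\varepsilon'/2$ in $B$. Start from the flat surface with the first nonzero strength. Once the solution is within $\varepsilon'/2$ of the current steady map, pass to the next strength. After finitely many steps the strength is $\alpha$, and the solution converges to $f^{\beta_0}$.
\end{proof}

\end{document}
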